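# The Bernstein–Tkachov method in phase space: bounded Monte Carlo weights for $e^+e^-\to t\bar bH^-$ and for multiloop corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The supersymmetric QCD corrections to $e^+e^-\to t\bar bH^-$ have been computed with the Bernstein–Tkachov (BT) relation, sampling phase space and Feynman parameters together. That procedure introduces spurious denominators and has no guaranteed error. We let the BT operator act on the final-state momenta as well. The virtual cross section then becomes the integral of an explicit function that is bounded uniformly in the internal widths, even when normal or anomalous thresholds cross the phase space. We prove this for any number of loops and legs, any tensor rank and every order of the expansion about four dimensions. The massive lines must connect the external legs, and two conditions on the masses must hold. Only finitely many collision energies are excluded, and at one loop we locate them in closed form. For box and pentagon singularities, we show that methods which represent the loop integral separately at each phase-space point cannot have bounded weights.

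## 1 Introduction

Charged Higgs bosons are among the most characteristic predictions of supersymmetry (SUSY). Below their pair threshold, a linear collider can still produce them through $e^+e^-\to t\bar bH^-$ [1]. The gluonic corrections to this process were obtained in Ref. [2]. Kniehl, Maniatis and Weber [3] added the squark and gluino loops. They evaluated these with the BT relation [4,5] and combined the Feynman parameters and the phase space in one Monte Carlo integration. They found numerically that this works, with errors somewhat larger than those of the analytic approach.

Two obstacles stand between this observation and a general method. The first is that the BT relation divides by a constant $B_{\rm T}$, the ratio of a Cayley and a Gram determinant. This constant can vanish where the integral is regular, and it exaggerates the true singularities. The obstacle is well understood. There are improved BT relations [5,6] and stable reductions [7]. There are also contour deformations [8], real integration methods [9] and threshold subtractions [10], including a recent automation of complete one-loop cross sections.

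The second obstacle is shared by all these methods, because they represent the loop integral separately at each phase-space point. The integral itself can be too singular: a box is not square integrable across its leading Landau singularity, and a pentagon has a pole there [12]. A finite width turns such a singularity into a peak, but the variance remains sensitive to the width. Schemes that cancel singularities between different cuts [11] take another route and do not treat a given virtual correction by itself.

Here we remove both obstacles by differentiating also with respect to the final-state momenta. The only denominator left is a sum of squares. We prove that it has no zero, except at finitely many collision energies. To our knowledge, this is the first bound on the weights of a combined loop and phase-space integration that holds across anomalous thresholds.

Several ingredients are known. The sum-of-squares operator is the usual device of non-stationary phase [13], and is the real counterpart of a gradient contour deformation. Tkachov advocated treating singular matrix elements as distributions on phase space [14], and smearing over the energy goes back to Ref. [15]. We use the space-time picture of Landau singularities [16], including its version with external trajectories [17], and the scaling of spatial momenta familiar from Ref. [11]. Schmid's theorem [18] is an early example of a triangle singularity disappearing after integration. Our contribution is the determination of the singularities that survive in the joint space, and the resulting bounded representation. All results are analytic; we report no numerical integrations.

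## 2 The calculation

We consider $a+b\to1+\dots+n$ in the center-of-mass frame. Final particle $j$ has mass $M_j\ge0$, momentum $p_j=(E_j,\mathbf p_j)$ and velocity $\mathbf u_j=\mathbf p_j/E_j$. We use the coordinates $k=(\mathbf p_1,\dots,\mathbf p_{n-1})$ and write

$$
\mathcal E(k)=\sum_jE_j,\qquad Q=\mathcal E\,\hat Q,\qquad \hat Q=(1,\mathbf 0),\qquad d\Phi=dk\,\delta(\mathcal E-\sqrt s).
$$

The incoming momenta lie along a fixed axis and add up to $Q$. We assume that $\mathcal E$ exceeds both $\sum_jM_j$ and $M_a+M_b$. The gradient $\nabla\mathcal E$ has components $\mathbf u_j-\mathbf u_n$ and therefore does not vanish. We denote by $\nabla_T$ the part of the gradient orthogonal to $\nabla\mathcal E$.

We study the interference of a loop diagram with the Born amplitude. The Born amplitude, the observable, the kinematic factors and all propagators outside loops are collected in a weight $W(k)$. We assume that $W$ is smooth, with compact support away from zero momenta of massless particles. The propagators outside loops must thus be off shell, as in Ref. [3], or have a fixed width. Contracting them leaves a connected graph $G$ with $L$ loops and $N$ lines of masses $m_e\ge0$, each of which belongs to a loop.

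For a connected set $A$ of vertices without incoming legs, let $m(A)$ be the sum of the masses of the lines leaving $A$. Let $M(A)$ be the sum of the masses of the final particles attached to $A$. Our assumptions are:

- **(A1)** The massive lines form a nonempty connected subgraph containing every vertex with an external leg.
- **(A2)** $M_a$ and $M_b$ are smaller than every nonzero $m_e$.
- **(A3)** $M(A)\ne m(A)$ whenever $A$ carries some, but not all, of the final particles.

If all lines are massive, (A1) is automatic and (A3) holds for generic masses. Gluons inside a heavy loop are allowed. A gluon attached to an on-shell external quark violates (A3).

With Feynman parameters $x_e$, define

$$
U=\sum_T\prod_{e\notin T}x_e,\qquad c_F=\frac1U\prod_{e\notin F}x_e,\qquad \Sigma=\sum_ex_em_e^2,
$$

$$
V=\frac1\Sigma\Big[\sum_ex_e(m_e^2-i\delta_e)-\sum_Fc_FP_F^2\Big].\tag{1}
$$

Here $T$ runs over spanning trees, $F$ runs over spanning two-forests with external legs on both trees, and $P_F$ is the momentum flowing between the two trees. The width parameters satisfy $0<\delta_e\le\delta_{\max}$ for massive lines and vanish for massless ones.

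In $D=4-2\epsilon$ dimensions, every tensor integral is a finite sum of scalar integrals with raised propagator powers and shifted dimension, multiplied by polynomials in the momenta [19]. It therefore suffices to consider

$$
J=\int d\Phi\int d\mu\;\rho\,W\,g_\omega,\qquad g_\alpha=\Gamma(\alpha)V^{-\alpha},\qquad \rho=U^{-d/2}\,\Sigma^{-\omega}\prod_ex_e^{\nu_e}.\tag{2}
$$

The $\nu_e$ are positive integers, $d-D$ is an even integer, and $\omega=\sum_e\nu_e-Ld/2$. The measure $d\mu$ is $\prod dx_e/x_e$ with one parameter set to one.

**Theorem 1.** *Assume (A1)–(A3). There is a finite set $\mathcal X_G$ of energies, depending only on $G$ and the masses, with the following property. For $\sqrt s\notin\mathcal X_G$, each Laurent coefficient of $J$ at $\epsilon=0$ can be written as*

$$
\sum_{\rm sectors}\int d\Phi\int_{[0,1]^{N-1}}dy\;w(k,y),\qquad |w|\le C,\tag{3}
$$

*where $w$ is the function constructed in Sec. 2.1 and $C$ is independent of the $\delta_e$. The zero-width limit exists and may be taken in the integrand.*

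The sum is over the $N!$ orderings of the parameters. Suppose that the sector and $y$ are drawn uniformly, and $k$ with a density at least $\varpi_0>0$ on the support of $W$. The weights are then bounded by $C'=N!\,C/\varpi_0$, so their variance is finite. By Hoeffding's inequality [21], the real part of the mean of $N_{\rm MC}$ weights errs by more than $\Delta$ with probability at most $2\exp(-N_{\rm MC}\Delta^2/2C'^2)$.

### 2.1 Integration by parts in phase space

We parametrize the Hepp sector $x_{e_0}\ge\dots\ge x_{e_{N-1}}$ by $x_{e_i}=t_1\cdots t_i$, with $0\le t_i\le1$ [20]. Let $\gamma_i=\{e_i,\dots,e_{N-1}\}$ have $L_i$ loops, and let $e_h$ be the first massive line. Every monomial of $U$ is divisible by $\prod t_i^{L_i}$, and

$$
U=\tilde U\prod_it_i^{L_i},\qquad \Sigma=\tilde\Sigma\,t_1\cdots t_h,
$$

with $\tilde U$ and $\tilde\Sigma$ positive on the closed cube. Hence

$$
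\rho\,d\mu=\tilde\rho\prod_it_i^{\omega_i-1}dt_i,\qquad \omega_i=n_i+\ell_i\epsilon,
$$

where $\tilde\rho$ is smooth and nonzero and the $n_i$ are integers.

For $i\le h$ we have $\ell_i=L_i-L$, which is nonzero because every line belongs to a loop. For $i>h$ we have $\ell_i=L_i$, and $L_i=0$ implies $n_i\ge1$. Dimensional regularization thus defines each sector integral by continuation in the $\omega_i$.

We call a scale-invariant function of $x$ and $k$ *regular* if it is smooth on the closed cube of every sector. The operators $\theta_e=x_e\,\partial/\partial x_e$ preserve regularity, since

$$
\theta_{e_i}=t_i\partial_{t_i}-t_{i+1}\partial_{t_{i+1}},\tag{4}
$$

with terms of index $0$ or $N$ omitted. It follows that $\theta_e\ln\rho$ is regular.

The function $V$ is regular too. By (A1), some massive line $e$ joins the two trees of $F$ into a spanning tree $T$. Then $c_F/\Sigma$ is the product of $x_e/\Sigma$ and $\prod_{e'\notin T}x_{e'}/U$, both of which are regular. For positive widths, $\operatorname{Im}V<0$ on the closed cubes.

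We now choose a mass scale $\kappa$ and set

$$
\xi=\kappa^2\nabla_TV,\qquad B=|V|^2+\sum_e|\theta_eV|^2+\xi\cdot\nabla V.\tag{5}
$$

The vector field $\xi$ is real and independent of the widths. From $Vg_\alpha=(\alpha-1)g_{\alpha-1}$ and $\partial g_{\alpha-1}=-g_\alpha\,\partial V$, we obtain the joint BT relation

$$
B\,g_\alpha=\Big[(\alpha-1)\overline V-\sum_e(\theta_e\overline V)\,\theta_e-\xi\cdot\nabla\Big]g_{\alpha-1}.\tag{6}
$$

The widths only add imaginary parts to $V$ and $\theta_eV$, so they can only increase $B$. We show in Sec. 2.2 that $B$ has no zero at zero width if $\sqrt s\notin\mathcal X_G$. By compactness, $B\ge B_{\min}>0$ on the integration region, for all widths.

Integrating Eq. (6) by parts produces no surface terms:

- In phase space, $\xi\cdot\nabla\mathcal E=0$, so the derivative does not act on the delta function.
- At $t_i=0$, the surface terms vanish by continuation in $\omega_i$.
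- At $t_i=1$, they cancel against those of the sector with $e_{i-1}$ and $e_i$ interchanged. On the common face the two sectors have the same variables and exponents, and Eq. (4) supplies opposite signs.

For regular $f$, we may therefore replace $f g_\alpha$ under the integral (2) by $(R_\alpha f)\,g_{\alpha-1}$, where

$$
R_\alpha f=(\alpha-1)\frac{\overline Vf}{B}+\sum_e\big(\theta_e+\theta_e\ln\rho\big)\frac{f\,\theta_e\overline V}{B}+\nabla\cdot\frac{f\,\xi}{B}.\tag{7}
$$

After $K$ steps,

$$
J=\Gamma(\omega-K)\int d\Phi\int d\mu\;\rho\,W_K\,V^{K-\omega},\qquad W_K=R_{\omega-K+1}\cdots R_\omega W.\tag{8}
$$

The function $W_K$ is a polynomial in $\epsilon$ with regular coefficients. Since $B\ge B_{\min}$, each of their derivatives is bounded uniformly in the widths.

It remains to extract the poles in $\epsilon$. With $r_i=\max(0,1-n_i)$, we apply in each variable the usual subtraction [20],

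$$
\int_0^1dt\,t^{\omega_i-1}\phi(t)=\sum_{j<r_i}\frac{\phi^{(j)}(0)}{j!\,(\omega_i+j)}+\int_0^1dt\,t^{\omega_i-1+r_i}\phi_{r_i}(t).\tag{9}
$$

Here $\phi_r$ is the Taylor remainder divided by $t^r$, so that $|\phi_r|\le\sup|\phi^{(r)}|/r!$. In total, at most $r=\sum_ir_i$ derivatives are needed. We choose $K\ge0$ such that, in every sector,

$$
K\ge\omega|_{\epsilon=0}+r+1.\tag{10}
$$

The expansion of $V^{K-\omega}$ in $\epsilon$ then contains only functions $V^p\ln^lV$ with $p\ge r+1$. Their first $r$ derivatives are continuous on the closed half-plane $\operatorname{Im}V\le0$.

The remaining powers $t_i^{\omega_i-1+r_i}$ have nonnegative exponents at $\epsilon=0$, and their expansion yields powers of $\ln t_i$. The Jacobian of the substitution $t_i=y_i^2$ makes these bounded. This defines $w$ and proves Eq. (3). The zero-width limit follows by dominated convergence.

### 2.2 Zeros of the denominator

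We set the widths to zero and suppose that $B=0$ at some point of a closed sector.

**Boundary points.** We use the factorization of the graph polynomials [22, Sec. 2]. If the parameters of a subgraph $\gamma$ are scaled to zero together, then $V_G\to V_{G/\gamma}$ when $\gamma$ omits a massive line, and $V_G\to V_\gamma$ when $\gamma$ contains all massive lines. In the second case, components without massive lines drop out.

Let $i$ be the last index with $i\le h$ and $t_i=0$, and $j$ the first with $j>h$ and $t_j=0$. If there is none, take $i=0$ or $\gamma_j=\emptyset$, respectively. At our point, $V$ is then the function (1) of the graph $G'$ given by the component of $\gamma_i/\gamma_j$ that contains the massive lines.

Thus $G'$ arises from $G$ by deleting massless lines and contracting others. It satisfies (A1), and all its parameters are positive. By Eq. (4), the $\theta_e$ of its lines restrict to the same operators for $G'$. Writing $\mathcal V=\Sigma V$ for this graph, we have

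$$
\mathcal V=0,\qquad \frac{\partial\mathcal V}{\partial x_e}=0,\qquad\nabla_T\mathcal V=0.\tag{11}
$$

**The space-time picture.** For positive $x_e$, Kirchhoff's laws [23] determine conserved line momenta $q_e$ and, up to a translation, vertex positions $z_v$. They satisfy $z_{v'}-z_v=x_eq_e$ for a line from $v$ to $v'$. Moreover,

$$
\mathcal V=\sum_ex_e(m_e^2-q_e^2),\qquad\frac{\partial\mathcal V}{\partial x_e}=m_e^2-q_e^2.
$$

By Eq. (11), all lines are on shell. We orient them so that $q_e^0\ge0$. Time then increases along every line with $q_e\ne0$, and in particular along every massive line.

Among the earliest vertices there is therefore one, $v_0$, from which positive energy leaves. No line brings energy into $v_0$, so it carries an incoming leg. By (A1), a massive line $e$ is attached to it, and this line must be outgoing. If $v_0$ carried only the leg $a$, then $p_a$ would be $q_e$ plus future-directed causal vectors. This would give $M_a\ge m_e$, contrary to (A2). The same holds for $b$, so both incoming legs are attached to $v_0$. We put $z_{v_0}=0$.

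Let $v(j)$ be the vertex of final particle $j$. Varying $k$ and using momentum conservation gives

$$
d\mathcal V=-2\sum_ex_eq_e\cdot dq_e=-2\sum_jz_{v(j)}\cdot dp_j.
$$

This must vanish whenever $p_j\cdot dp_j=0$ and $\sum_jdp_j=0$. Hence there are a point $z$ and numbers $\tau_j$ with

$$
z_{v(j)}=z+\tau_jp_j.\tag{12}
$$

In words, all final trajectories, extended in both directions, meet at $z$. Momentum conservation also gives

$$
z\wedge Q=\sum_jz_{v(j)}\wedge p_j=\sum_ex_e\,q_e\wedge q_e=0.
$$

Therefore

$$
z=\lambda\hat Q,\qquad\nabla\mathcal V=-2\lambda\nabla\mathcal E.\tag{13}
$$

**The multiplier $\lambda$ cannot vanish.** Both incoming legs are at $v_0$. Up to a sign, each $P_F$ is therefore the total momentum $P_S$ of the set $S=S(F)$ of final particles on the tree not containing $v_0$. Under a dilatation of all spatial momenta,

$$
k\cdot\nabla(p_i\cdot p_j)=E_iE_j\,|\mathbf u_i-\mathbf u_j|^2,
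$$

and so

$$
k\cdot\nabla\mathcal V=-2\sum_Fc_F\sum_{\substack{i,j\in S(F)\\ i<j}}E_iE_j\,|\mathbf u_i-\mathbf u_j|^2.\tag{14}
$$

Suppose that $\lambda=0$. All $c_F$ are positive, so the particles in each $S(F)$ have equal velocities. This means $P_S^2=M_S^2$, where $M_S=\sum_{j\in S}M_j$.

As a function of $x$, $\mathcal V$ then coincides with the one obtained for the threshold momenta $p_j=M_j\hat Q$. Our $x$ is therefore stationary for these momenta as well. In their Kirchhoff solution all $q_e$ are parallel to $\hat Q$, so that $q_e=m_e\hat Q$ after orientation. Massless lines now join simultaneous vertices, and massive lines do not.

Let $A$ be a connected component of the set of latest vertices in this solution. The lines between $A$ and the rest are massive and point into $A$, and there is at least one. Energy conservation excludes $v_0\in A$, since $A$ would receive more than the total final mass. It then gives

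$$
m(A)=M(A)>0.
$$

There is a two-forest with $A$ in one tree and $v_0$ in the other. If $A$ carried all final particles, they would consequently all have the same velocity, which is impossible above threshold. So $A$ carries some but not all of them. Undoing the contractions and restoring the massless lines changes neither $m(A)$ nor $M(A)$. This contradicts (A3), and hence $\lambda\ne0$.

**Finiteness.** For each of the finitely many graphs $G'$, consider all solutions $(x,k)$ of Eq. (11) with positive $x$, at all energies above threshold. They form a semialgebraic set. Such a set has finitely many connected components, and any two points of a component are joined within it by a piecewise smooth path [24]. Along such a path, Eqs. (11) and (13) give

$$
0=d\mathcal V=-2\lambda\,d\mathcal E.
$$

Since $\lambda\neq0$, the energy is constant on each component. These finitely many energies form $\mathcal X_G$, which completes the proof of Theorem 1. ∎

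### 2.3 Exceptional energies at one loop

At one loop with massive lines, $G'$ is a polygon. We write $m_v,m_v'$ for the masses of its two lines at $v$, and $m,m'$ for those at $v_0$. As above, $M(v)$ is the total mass of the final particles at $v$.

**Theorem 2.** *Let $L=1$ and let all lines be massive. Each energy in $\mathcal X_G$ arises from a contraction $G'$ with both incoming legs at one vertex $v_0$, and satisfies either*

$$
\sqrt s=M(v_0)+m+m'\tag{15}
$$

*or, for some choice of signs,*

$$
\sqrt s=M(v_0)+\Big[m^2+m'^2+2mm'\cosh\sum_{v\ne v_0}(\pm\eta_v)\Big]^{1/2},\qquad
\cosh\eta_v=\frac{|m_v^2+m_v'^2-M(v)^2|}{2m_vm_v'}.\tag{16}
$$

*Case (16) is needed only if $G'$ has at least three vertices, with a fusion, $M(v)\ge m_v+m_v'$, at one vertex $v\neq v_0$ and a decay, $M(v)\le|m_v-m_v'|$, at all other $v\ne v_0$. It is absent if $M(A)<m(A)$ for all sets in (A3).*

*Proof.* A vertex with two outgoing lines must carry an incoming leg, so $v_0$ is the only one. The polygon thus consists of two chains running from $v_0$ to a last vertex.

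Since $\lambda\ne0$, Eqs. (12) and (13) show that the final particles at $v_0$ are at rest. The two momenta leaving $v_0$ therefore obey

$$
q+q'=\big(\sqrt s-M(v_0)\big)\hat Q.
$$

If $q$ is parallel to $\hat Q$, so is $q'$, and Eq. (15) follows. This is always the case when there are only two lines, as they are then parallel to each other.

Otherwise, consider the angular momentum $(z_v-z)\wedge q_e$ of a line about $z$. It is the same at both ends of the line. By Eq. (12), the emitted particles carry no angular momentum about $z$, so it is constant along each chain. Its value is $\mp\lambda\,\hat Q\wedge q\ne0$.

It follows that all $q_e$ lie in the plane spanned by $\hat Q$ and $q$, and that no vertex is at $z$. The particles emitted at a vertex $v\neq v_0$ are then all parallel to $z_v-z$, so their invariant mass is $M(v)$. Momentum conservation at $v$ gives the stated inequalities and fixes the rapidity difference of the two lines to $\pm\eta_v$. Adding these differences around the loop yields Eq. (16).

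Finally, the last vertex cannot carry all final particles, because they would have equal velocities. It therefore defines a set of the type in (A3) with $M(A)\ge m(A)$. ∎

### 2.4 Cuts and energy spectra

**Sharp cuts.** Consider a cut $\chi(k)\ge c$, where $\chi$ is a smooth, dimensionless, semialgebraic function, such as a rescaled invariant mass or energy. In Eqs. (5)–(7) we use instead

$$
\xi=\kappa^2(\chi-c)^2\nabla_TV+\kappa^4\big[\,|\nabla_T\chi|^2\,\nabla_TV-(\nabla_T\chi\cdot\nabla_TV)\,\nabla_T\chi\,\big].\tag{17}
$$

Then $\xi\cdot\nabla\chi=O\big((\chi-c)^2\big)$, so the cut produces no surface term. Also, $\xi\cdot\nabla V\ge0$ by the Cauchy–Schwarz inequality.

For $\sqrt s\notin\mathcal X_G$, we have $\nabla_TV\neq0$ wherever $V$ and all $\theta_eV$ vanish. A zero of $B$ thus requires $\chi=c$ and $\nabla_T\chi\parallel\nabla_TV$. Consider the semialgebraic set, at fixed energy, on which $\mathcal V=\partial\mathcal V/\partial x_e=0$ and $\nabla_T\chi\parallel\nabla_T\mathcal V$. Along any path in it, $d\mathcal V=0$ implies $d\chi=0$. So $\chi$ takes finitely many values there, and Theorem 1 holds with the cut for all but finitely many $c$. A histogram bin is the difference of two such cuts.

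**Energy spectra.** Suppose that the delta function in $d\Phi$ is replaced by a smooth luminosity spectrum, compactly supported above threshold. We absorb it in $W$ and take $\xi=\kappa^2\nabla V$. A zero of $B$ would now require $\lambda=0$. Theorem 1 therefore holds *without exceptional energies*.

In this setting there is also a simpler operator with an explicit lower bound. Let both incoming legs meet at one vertex of $G$, let all $M_j>0$, and suppose that

$$
\zeta=\max_A\frac{M(A)}{m(A)}<1,
$$

where $A$ now runs over all connected sets with at least one final particle and no incoming leg. Define

$$
\mathcal D=\sum_{j<n}\Big(\frac{E_j}{M_j}\mathbf p_j-E_j\mathbf b\Big)\cdot\frac{\partial}{\partial\mathbf p_j},\qquad
\mathbf b=\frac1{\mathcal E}\sum_{j=1}^n\frac{E_j}{M_j}\mathbf p_j.
$$

The terms with $\mathbf b$ are a common boost that keeps the total spatial momentum zero. Apart from this boost, $\mathcal Dp_j=(E_j/M_j)p_j-M_j\hat Q$ for all $j$. Hence

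$$
\mathcal D(p_i\cdot p_j)=\Big(\frac{E_i}{M_i}+\frac{E_j}{M_j}\Big)(p_i\cdot p_j-M_iM_j),
$$

which implies $\mathcal DP_S^2\ge2(P_S^2-M_S^2)$. At any loop order we then have

$$
\Big[1-\frac{\mathcal D}{2(1+\beta)}\Big]V^{1+\beta}=B_1V^\beta,\qquad B_1=V-\tfrac12\mathcal DV,\qquad\operatorname{Re}B_1\ge1-\zeta^2.\tag{18}
$$

To prove the bound, note first that $\operatorname{Re}B_1\ge1-\sum_Fc_FM_{S(F)}^2/\Sigma$. By Thomson's principle [23], the sum over $F$ is the minimum of $\sum_ex_ef_e^2$ over real flows $f_e$ that deliver $M_j$ from the incoming vertex to each $v(j)$. Gale's theorem [25] states that a flow with prescribed demands and capacities exists if no set of vertices without the source demands more than the capacity of its boundary. Thus there is a flow with $|f_e|\le\zeta m_e$, and the minimum is at most $\zeta^2\Sigma$.

Equation (18) has the form of Tkachov's one-loop relation, with the dilatation of the Feynman parameters replaced by a dilatation of the final velocities. It can be used in place of Eq. (6).

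## 3 Results

We now return to $e^+e^-\to t\bar bH^-$. After the tree propagators are contracted, every SUSY-QCD loop of Ref. [3] is one of two boxes or a contraction of one:

| Cyclic order of legs | Lines between successive legs |
|---|---|
| $Q,\ t,\ \bar b,\ H^-$ | $\tilde t,\ \tilde g,\ \tilde b,\ \tilde t'$ |
| $Q,\ \bar b,\ t,\ H^-$ | $\tilde b,\ \tilde g,\ \tilde t,\ \tilde b'$ |

Conditions (A1) and (A2) hold. In the single-production regime $\sqrt s<2m_H$, with $m_H>m_t$, the tree propagators are off shell. No subtractions (9) are needed, and $\omega\le2$ at $\epsilon=0$. Three steps of Eq. (7) therefore suffice for every tensor coefficient.

Condition (A3) requires, for all squark mass eigenstates,

$$
m_t,\ m_b+m_H\ne m_{\tilde g}+m_{\tilde t};\qquad
m_b,\ m_t+m_H\ne m_{\tilde g}+m_{\tilde b};\qquad
m_H,\ m_t+m_b\ne m_{\tilde t}+m_{\tilde b}.\tag{19}
$$

If each left-hand side is the smaller one, only Eq. (15) remains. At most one final particle can be attached to $v_0$, since two particles at rest would put the third at rest. The exceptional energies are then among

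$$
m_{\tilde t}+m_{\tilde t'},\quad m_{\tilde b}+m_{\tilde b'},\quad m_H+m_{\tilde t}+m_{\tilde b},\quad m_t+m_{\tilde g}+m_{\tilde t},\quad m_b+m_{\tilde g}+m_{\tilde b}.\tag{20}
$$

For the SPS1a point, Ref. [3] uses, in GeV,

$$
m_t=173.1,\quad m_b=4.58,\quad m_H=404.5,\quad m_{\tilde g}=607.7,\quad m_{\tilde t_1}=400.7,\quad m_{\tilde b_1}=514.4.
$$

Here Eq. (20) applies, and its lowest value is $801.4$ GeV. The largest ratio $M(A)/m(A)$ is $\zeta=582.18/801.4$. With a luminosity spectrum, Eq. (18) thus gives $\operatorname{Re}B_1>0.47$ at every energy, including all squark and gluino thresholds. Above $2m_H$, the Higgs propagator in $W$ must be given its width.

Reference [3] also varied a common squark mass $m_{\tilde q}$ at $\sqrt s=800$ GeV, and observed that the integration error changes only moderately across thresholds. For the present method, the weights are bounded for every $m_{\tilde q}>187.72$ GeV, with three possible exceptions:

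| $m_{\tilde q}$ [GeV] | Origin |
|---|---|
| $400$ | $\sqrt s=2m_{\tilde q}$, Eq. (15) |
| $202.25$ | $m_H=2m_{\tilde q}$, failure of (A3) |
| $197.75$ | $\sqrt s=m_H+2m_{\tilde q}$, Eq. (15) |

The other solutions of Eq. (15) and failures of Eq. (19) lie at $187.72$, $88.84$ and $19.2$ GeV.

To exclude Eq. (16) in this range, note that degenerate squarks cannot decay into one another, and that a squark heavier than the gluino is out of kinematic reach. The decaying line must therefore be a gluino leaving $v_0$, which then carries $t$ or $\bar b$. This requires $\sqrt s>m_b+m_{\tilde g}+m_{\tilde q}$, that is, $m_{\tilde q}<187.72$ GeV.

### 3.1 Comparison of joint and pointwise evaluation

We call a method *pointwise* if it draws $k$ with a density $\varpi$ and returns a weight whose mean at fixed $k$ is $WI/\varpi$, where $I$ is the loop integral. This includes analytic evaluation and the combined BT integration of Ref. [3]. It also includes every deformation or subtraction that acts only on the loop variables. We exhibit configurations in which no such method has the property of Theorem 1.

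Let $N=4$ or $5$. Take a chain of $N-2$ two-body decays, $q_j=q_{j+1}+p_j$, with massive on-shell momenta. Choose the decay directions so that $q_1,\dots,q_{N-1}$ are linearly independent. Close the loop by an on-shell momentum $q_N$ with

$$
X_Nq_N=\sum_{i<N}X_iq_i,\qquad X_i>0,\qquad\sum_{i=1}^NX_i=1,
$$

and set $p_{N-1}=q_{N-1}+q_N$ and $Q=q_1+q_N$. This defines the last final mass, the energy and a phase-space point $k_0$.

For $N=4$, this is the first box in our process, with $\tilde t\to t\tilde g$, $\tilde g\to\bar b\tilde b$ and $\tilde b\tilde t^{*}\to H^-$. It requires a different mass ordering from SPS1a. If the two stop masses are equal and both decays are near threshold, then $\sqrt s\simeq2m_{\tilde t}$ and $m_H\simeq m_{\tilde t}+m_{\tilde b}$. The example then lies in the single-production regime.

Put $l_i=q_i$ for $i<N$ and $l_N=-q_N$. On the simplex $\sum_ix_i=1$, we have $\mathcal V=(\sum_ix_il_i)^2$ at $k_0$. Every proper subset of the $l_i$ is linearly independent and spans a space containing timelike vectors, on which the metric is nondegenerate. Hence $X$ is the only stationary zero, on the faces as well as in the interior, and its Hessian is nondegenerate. Near $k_0$,

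$$
\mathcal V=B_{\rm T}+(x-X)^TH(x-X),
$$

with $B_{\rm T}$, $X$ and $H$ depending smoothly on $k$.

The final momenta are linearly independent, so the invariants $(l_i-l_j)^2$ of nonadjacent lines can be varied independently in phase space. Since $\partial B_{\rm T}/\partial(l_1-l_3)^2=-X_1X_3\ne0$, the surface $B_{\rm T}=0$ crosses the phase space transversally. All these properties persist under small changes of the masses and of $s$. We may thus assume (A3) and $\sqrt s\notin\mathcal X_G$, so that Theorem 1 applies.

Parameters away from $X$ give a bounded contribution to the scalar integral, by Eq. (6) with $\xi=0$. The Gaussian integration around $X$ yields the classical behavior [12,16]

$$
I=C_N\,(B_{\rm T}-i0)^{(3-N)/2}+O(1),\qquad |C_N|=\frac{\pi^{(N-1)/2}\,\Gamma\big(\frac{N-3}2\big)}{|\det H|^{1/2}}.\tag{21}
$$

Let $W(k_0)\neq0$. For the box, the phases on the two sides of the surface differ by $\pi/2$. So $|\operatorname{Re}WI|$ grows like $|B_{\rm T}|^{-1/2}$ on at least one side. By Jensen's inequality, a pointwise weight has second moment at least

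$$
\int d\Phi\,\frac{(\operatorname{Re}WI)^2}{\varpi}=\infty
$$

for every density that is bounded near $k_0$. This covers every Vegas grid.

For the pentagon, no density helps. The complex weight has second moment at least

$$
\int d\Phi\,\frac{|WI|^2}{\varpi}\ \ge\ \Big(\int d\Phi\,|WI|\Big)^2=\infty.
$$

By Fatou's lemma, the corresponding bounds at finite width diverge as the widths go to zero. For the same masses and energy, the weights in Eq. (3) stay below a fixed constant.

## 4 Conclusion

Reference [3] showed by numerical example that the BT method can be combined with a phase-space integration at one loop. We have proved that, once the BT operator also acts on phase space, the combined integral has a bounded integrand at any loop order. The representation contains no Gram or Cayley denominators, its bound is uniform in the widths, and it accommodates sharp cuts. At fixed energy it excludes finitely many values, which at one loop are given by Eqs. (15) and (16). With a smooth energy spectrum it excludes none. For box and pentagon singularities, bounded weights are out of reach of any pointwise method.

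The result has limits. It concerns the interference of a loop amplitude with the Born amplitude, not the square of a loop amplitude. It does not cover graphs that violate (A1)–(A3), such as the infrared-singular gluonic corrections. At fixed energy we have proved that the constant $C$ is finite but have not evaluated it, and it need not stay bounded near an exceptional energy. Each step also requires one more derivative of the Born weight and the observable, so the practical speed of the method remains to be tested.
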